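# Sharp thresholds for stabilization of the silent state in multiplex and arbitrary heterogeneous networks of neuron-like models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heterogeneous networks of Hodgkin–Huxley-type cells are studied analytically. A normal cell bursts, while a defective cell has an extra ion channel that makes it bistable between bursting and silence. Simulations of up to seven cells suggested that one defective cell per subnetwork can stabilize the silent state of a multiplex network. We prove that two defective cells in the entire network suffice, for any number and size of subnetworks, and that one does not. For arbitrary directed networks we determine the exact infimum of the share of influence that defective cells need. For the published parameters it lies between 0.46 and 0.48. It is below one half and below the strong-coupling threshold, which is close to 0.57.

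## I. Introduction

A recurring question about networks of oscillators is how many damaged elements can change the regime of the whole system. For excitable cells it can be posed in the Sherman model [2] and its modification [3], in which an additional potassium channel creates a stable silent state next to the bursting attractor.

Stankevich and Koseska [4] simulated globally coupled mixtures of the two cell types and found a stable equilibrium only when defective cells were in the majority. Stankevich [1] then considered two subnetworks that communicate only through their defective cells. Numerical continuation for $N\le7$ cells showed that one defective cell in each subnetwork is enough.

Related problems are known as aging transitions, usually treated for normal-form oscillators by a two-group reduction [5,6]. At strong coupling a heterogeneous network follows an averaged, or blended, system [7,8]. Differences between elements can also have a stabilizing effect of their own [9,10]. These results do not give the least influence that defective cells need when topology and coupling strengths are both unrestricted.

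In this work we find that quantity. Influence is measured by the weight $p$ of the defective cells in the left null vector of the Laplacian. For undirected coupling, $p$ is simply their fraction. We show that the limit of stabilization is the value $p_*$ at which the averaged cell loses its positive real eigenvalues, although that cell is still unstable. We also extend the result of [1] to all sizes and reduce the required number of defective cells to its minimum.

Section II describes the model and proves a comparison principle. Sections III and IV treat symmetric and asymmetric multiplex networks. Section V treats arbitrary networks and contains the main result, Theorem 4.

## II. Object of investigation

### A. Single cell

With the parameters of [1], a cell obeys

$$
\begin{aligned}
\tau\dot V&=-3.6\,m_\infty(V)(V-25)-(10n+4S)(V+75)-kI(V),\\
\tau\dot n&=\sigma(n_\infty(V)-n),\qquad \tau_S\dot S=S_\infty(V)-S .
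\end{aligned}\tag{1}
$$

Here $\tau=0.02$, $\sigma=0.93$ and $I(V)=0.1(V+75)/\cosh(V+47)$. The functions $m_\infty,n_\infty,S_\infty$ have the form $[1+e^{(V_\omega-V)/\theta_\omega}]^{-1}$ with $(V_\omega,\theta_\omega)=(-20,12),(-16,5.6),(-35,10)$. The published value of $\tau_S$ is 35, and we allow any $\tau_S\ge35$. Normal cells have $k=0$ and defective cells have $k=1$. Values $0<k<1$ are used as a tool.

Put

$$
\begin{gathered}
F=3.6\,m_\infty(V-25)+(10n_\infty+4S_\infty)(V+75),\\
b=10n_\infty'\,(V+75),\qquad c=4S_\infty'\,(V+75),\\
a=F'-b-c,\qquad A=a+b,\qquad \kappa=I'/I,\qquad q=-F/I .
\end{gathered}
$$

**Table I.** Values of these elementary functions, rounded to four decimals.

| $V$ | $F$ | $I$ | $I'$ | $A$ | $q$ | $A+qI'$ |
|---|---|---|---|---|---|---|
| −49.09 | −0.6419 | 0.6313 | 0.6366 | −0.4306 | | |
| −48.92 | −0.4344 | 0.7486 | 0.7458 | −0.4264 | 0.5802 | 0.0063 |
| −48.91 | −0.4220 | 0.7561 | 0.7526 | −0.4262 | 0.5581 | −0.0061 |
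| −48.873 | −0.3760 | 0.7844 | 0.7783 | −0.4252 | 0.4793 | −0.0522 |
| −48.865 | −0.3660 | 0.7907 | 0.7839 | −0.4250 | 0.4629 | −0.0621 |
| −48.5 | 0.1021 | 1.1265 | 1.0622 | −0.4149 | | |

On $\mathcal I=[-49.09,-48.5]$ we have $m_\infty\in[0.0813,0.0852]$, $n_\infty\in[0.0027,0.0031]$ and $S_\infty\in[0.196,0.206]$. Differentiating with the rule $\omega_\infty'=\omega_\infty(1-\omega_\infty)/\theta_\omega$ and inserting these intervals gives

$$
|a'|<0.01,\quad 0.026<b'<0.032,\quad 0.159<c'<0.171,\quad |a''|+|b''|+|c''|<0.03 .
$$

At the ends of $\mathcal I$, $(a,b,c)$ equals $(-0.5555,0.1249,1.6357)$ and $(-0.5568,0.1419,1.7330)$. Also $\kappa=\tanh(-47-V)+1/(V+75)$. Hence, on $\mathcal I$,

$$
\begin{gathered}
a>-0.56,\quad 0.124<b<0.142,\quad 1.63<c<1.74,\quad -0.431<A<-0.41,\\
F>-0.65,\quad 1.2<F'<1.32,\quad 0.17<F''<0.22,\quad 0.63<I<1.13,\\
I'>0.636,\quad 0.94<\kappa<1.01,\quad -0.183<\kappa'<0,\quad \kappa''<0 .
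\end{gathered}\tag{2}
$$

The linear response of a cell at potential $V$ involves the function

$$
y_V(s)=\tau s+b\,e_1(s)+c\,e_2(s),\qquad e_1=-\frac{\tau s}{\sigma+\tau s},\quad e_2=\frac1{1+\tau_Ss}.\tag{3}
$$

**Lemma 1.** *Let $y$ have the form (3) with $0<b\le0.15$ and $0<c\le1.8$. For $\operatorname{Re}s\ge0$ we have $\operatorname{Re}y>-b$ and $|1+y|>1$. Consequently $|x+y|>x$ for $0\le x\le1$, and $x+y\ne0$ for all $x\ge0$.*

*Proof.* The first bound follows from $e_1=-1+\sigma/(\sigma+\tau s)$. Thus $1/(1+y)$ is analytic in the closed right half-plane and vanishes at infinity, so it suffices to check the second bound at $s=i\omega$, $\omega\ge0$. At $\omega=0$ we have $y=c$.

For $\omega>0$ put $u=\tau\omega$ and $\eta=c/(1+\tau_S^2\omega^2)$. Then

$$
\operatorname{Re}y\ge\eta-bu^2/\sigma^2,\qquad \operatorname{Im}y+\sqrt{c\eta}\ge(1-b/\sigma)u .
$$

By Cauchy–Schwarz, $(1-b/\sigma)^2u^2\le(1+c/2)[(\operatorname{Im}y)^2+2\eta]$. Therefore

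$$
|1+y|^2-1\ge u^2\left[\frac{(1-b/\sigma)^2}{1+c/2}-\frac{2b}{\sigma^2}\right]\ge(0.370-0.347)u^2>0 .
$$

The consequences follow from the triangle inequality and, for $x>1$, from the first bound. ∎

### B. Network

Cell $i$ receives a conductance $w_{ij}\ge0$ from cell $j$. The current

$$
(LV)_i=\sum_jw_{ij}(V_i-V_j)
$$

is subtracted from the right side of its voltage equation. This is the diffusive coupling defined in Eqs. (8) and (9) of [1].

**Lemma 2.** *An isolated cell with $k\in[0,1]$ has a unique equilibrium potential $U_k\in\mathcal I$, and $q(U_k)=k$. Every network has exactly one equilibrium, and it satisfies $U_1\le V_i\le U_0$.*

*Proof.* For $V\le-75$ the current $F+kI$ is negative, and for $V\ge25$ it is positive. In between it has the sign of $\ln\varrho_k$, where

$$
\varrho_k=\frac{[10n_\infty+4S_\infty+0.1k/\cosh(V+47)](V+75)}{3.6\,m_\infty(25-V)} .
$$

The derivative of $\ln\varrho_k$ has three parts:

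- a weighted mean of $(1-n_\infty)/5.6$, $(1-S_\infty)/10$ and, if $k>0$, $\tanh(-47-V)$;
- the term $-(1-m_\infty)/12$;
- the term $1/(V+75)+1/(25-V)\ge0.04$.

For $V\ge-16$ we have $(1-m_\infty)/12<0.04$. For $V\le-16$ we have $(1-n_\infty)/5.6>1/12$, and $S_\infty-m_\infty<0.4$ because the logistic function is $\frac14$-Lipschitz. For $V\le-48.5$ the hyperbolic tangent exceeds 0.9. So $\varrho_0$ increases on $(-75,25)$ and $\varrho_1$ increases on $(-75,-48.5]$.

With Table I this gives $U_0,U_1\in\mathcal I$. For every $k\in[0,1]$, the current $F+kI$ is positive above $U_0$, negative below $U_1$, and increasing in between.

Network equilibria solve $F(V_i)+k_iI(V_i)+(LV)_i=0$. The equations for the largest and smallest $V_i$ place every solution in $[U_1,U_0]^N$. This box is invariant under $\dot V_i=-F(V_i)-k_iI(V_i)-(LV)_i$, so it contains a solution by Brouwer's theorem. For two different solutions, the equation at which their difference is largest in modulus contradicts monotonicity. ∎

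The equilibrium, or *silent state*, does not depend on $\tau_S$. We call it *stable* if all eigenvalues have negative real part, and *unstable* if one has positive real part. Put

$$
a_i=a(V_i)+k_iI'(V_i),\qquad A_i=a_i+b(V_i),\qquad Y_i=A_i+y_{V_i}.
$$

Eliminating the gating variables shows that a number $s$ with $\operatorname{Re}s\ge0$ is an eigenvalue exactly when $L+\operatorname{diag}Y_i(s)$ is singular.

Let $\mu(Z)$ be the least real eigenvalue of a matrix $Z$ with nonpositive off-diagonal entries. It is continuous and nondecreasing in the diagonal entries [12]. We use two tests.

**(D)** If some $u>0$ satisfies $(Lu)_i+a_iu_i\ge0$ for all $i$, the equilibrium is stable. Indeed, $\operatorname{Re}Y_i>a_i$ by Lemma 1, so $L+\operatorname{diag}Y_i$ is strictly diagonally dominant after scaling by $u$.

**(R)** If $\mu(L+\operatorname{diag}Y_i(s))\le0$ at some $s>0$, there is a positive real eigenvalue, because this quantity tends to $+\infty$ with $s$. Since $y_V(s)\le\tau s+1.74/(\tau_Ss)$, this happens whenever $\mu(L+\operatorname{diag}A_i)\le-0.38/\sqrt{\tau_S}$.

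### C. Averaged cell

A *closed group* is a strongly connected component that receives no outside input. It evolves on its own, so its eigenvalues are eigenvalues of the network. Let $\pi>0$ be the left null vector of its Laplacian, with $\sum_i\pi_i=1$. The *share* of the defective cells in the group is

$$
p=\sum_i\pi_ik_i .
$$

The *averaged cell* is the isolated cell with $k=p$. For it we write

$$
\bar A(p)=A(U_p)+pI'(U_p),\qquad \bar Y_p=\bar A(p)+y_{U_p}.
$$

The next lemma compares a network with its averaged cell at every coupling strength.

**Lemma 3.** *Let $G=a+\theta_1b+\theta_2c$ with $\theta_1,\theta_2\in[0,1]$, and let $B(p)=G(U_p)+pI'(U_p)$. Then $B$ is concave and $B'>0.28$. In a strongly connected network with share $p$, the numbers $d_i=G(V_i)+k_iI'(V_i)$ satisfy*

$$
\mu(L+\operatorname{diag}d_i)\le\sum_i\pi_id_i\le B(p).
$$

*The first inequality is strict unless all $d_i$ are equal.*

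*Proof.* On $[U_1,U_0]$ we have $F\le0$, and $q$ decreases. Since $B(q(V))=G-\kappa F$,

$$
B'(q(V))=\frac{IP}{D},\qquad P=\kappa F'+\kappa'F-G',\qquad D=F'-\kappa F .
$$

By (2), $P>0.9$ and $1.2<D<1.98$, so $B'>0.28$. Moreover,

$$
P'=2\kappa'F'+\kappa F''+\kappa''F-G''>-0.36,\qquad D'=F''-\kappa F'-\kappa'F<0 .
$$

The logarithmic derivative of $IP/D$ therefore exceeds $0.94-0.4>0$. Hence $B'$ decreases in $q$, and $B$ is concave.

Put $\Lambda=B'(p)$ and $\phi=\kappa-\Lambda/I$. The function $\phi$ increases, because

$$
\phi'=\kappa'+\Lambda\kappa/I>-0.183+0.28\cdot0.94/1.13>0 .
$$

At the equilibrium, $k_i-q(V_i)=-(LV)_i/I(V_i)$. Concavity gives

$$
d_i=B(q(V_i))-\kappa(V_i)(LV)_i\le B(p)+\Lambda(k_i-p)-\phi(V_i)(LV)_i .
$$

A primitive $\Phi$ of $\phi$ is convex, so $\phi(V_i)(LV)_i\ge(L\Phi(V))_i$. Averaging with $\pi$ proves the second inequality.

The first inequality is standard. If $u>0$ is the Perron eigenvector, then

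$$
\mu=d_i+\sum_jw_{ij}(1-u_j/u_i)\le d_i+(L\ln u)_i ,
$$

and we average with $\pi$. Equality forces $u$, and hence $d_i$, to be constant. ∎

The lemma applies to $A_i$, with $\theta_1=1$ and $\theta_2=0$. It also applies to $Y_i(s)-\tau s$ for every real $s\ge0$. Define two thresholds by

$$
\bar A(p_0)=0,\qquad \min_{s\ge0}\bar Y_{p_*}(s)=0 .\tag{4}
$$

Both left sides increase with the share, at slope above 0.28, and $0<\min_{s\ge0}y_V<0.38/\sqrt{\tau_S}$. Hence the thresholds are unique and $0<p_0-p_*<1.4/\sqrt{\tau_S}$. The value $p_*$ increases with $\tau_S$.

The averaged cell has a positive real eigenvalue exactly when $p\le p_*$. Just above $p_*$ it has a complex pair of eigenvalues with positive real part.

Table I and concavity give

$$
0.558<p_0<0.57 .\tag{5}
$$

For $\tau_S=35$ we have $y_V(1.7)<0.059$, and for $s\ge0$,

$$
y_V(s)\ge0.847\tau s+\frac{1.63}{1+35s}>0.055 .
$$

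Comparison with the last column of Table I yields

$$
0.46<p_*<0.48\qquad(\tau_S=35).\tag{6}
$$

Lemma 3 and test (R) immediately give the following obstruction.

**Corollary.** *If some closed group has share $p\le p_*$, the silent state has a positive real eigenvalue.*

## III. Symmetric multiplex network

In a multiplex network, neighbors inside a subnetwork are coupled with conductance $g_{\rm in}>0$. In addition, every cell receives $g_{\rm out}\ge0$ from each defective cell of every other subnetwork [1].

Consider $M\ge1$ identical, internally complete subnetworks, each with $N_{\rm n}\ge1$ normal and $N_{\rm d}\ge1$ defective cells. The case $M=1$ is the global coupling of [4]. Put

$$
\alpha=N_{\rm d}[g_{\rm in}+(M-1)g_{\rm out}],\qquad \beta=N_{\rm n}g_{\rm in}.
$$

By uniqueness, the equilibrium is that of a two-cell network. Its normal cell receives $\alpha$ from the defective one, and its defective cell receives $\beta$ from the normal one. We use subscripts n and d for these cells. Let $\lambda$ be the smaller eigenvalue of

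$$
H=\begin{pmatrix}A_{\rm n}+\alpha&-\alpha\\-\beta&A_{\rm d}+\beta\end{pmatrix}.
$$

It depends only on $(\alpha,\beta)$.

**Theorem 1.** *The silent state is stable for all $\tau_S\ge35$ if and only if $\lambda\ge0$. If $\lambda<-0.002$, it is unstable for every $\tau_S\ge35$. In particular, it is stable if $\alpha\ge0.44+2.2\beta$ and unstable if $\alpha\le1.25\beta$.*

*Proof.* The Laplacian and $\operatorname{diag}Y_i$ preserve three kinds of modes:

1. Modes constant on each cell type give the matrix $H$.
2. Modes that sum to zero over one cell type of one subnetwork give the scalars $A_{\rm n}+\alpha+\beta$ and $A_{\rm d}+\alpha+\beta$.
3. Modes constant on each type within each subnetwork, and summing to zero over the subnetworks, give

$$
H'=\begin{pmatrix}A_{\rm n}+\alpha&-N_{\rm d}(g_{\rm in}-g_{\rm out})\\-\beta&A_{\rm d}+\beta+MN_{\rm d}g_{\rm out}\end{pmatrix}.
$$

The corresponding $y_{\rm n}(s)$ or $y_{\rm d}(s)$ is added to each diagonal entry.

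A diagonal similarity makes $H$ symmetric. Its larger eigenvalue is at least $A_{\rm d}+\beta$, and $A_{\rm d}>0.205$ by (2). A unit null vector $v$ of the symmetrized problem satisfies

$$
v^*Hv+\bar y(s)=0,\qquad \bar y=|v_1|^2y_{\rm n}+|v_2|^2y_{\rm d},\tag{7}
$$

and $\bar y$ again has the form (3).

*Stability.* Let $\lambda\ge0$. Then $A_{\rm n}+\alpha>0$, so $\alpha>0.41$. Lemma 1 excludes roots with $\operatorname{Re}s\ge0$ for modes 1 and 2. It also covers mode 3 when $g_{\rm out}<g_{\rm in}$, since $H'$ is then diagonally similar to a positive semidefinite matrix.

For $g_{\rm out}\ge g_{\rm in}$ and $M\ge2$, mode 3 requires

$$
(Y_{\rm n}+\alpha)(Y_{\rm d}+\beta+MN_{\rm d}g_{\rm out})=-\beta N_{\rm d}(g_{\rm out}-g_{\rm in})\in[-\alpha\beta,0].
$$

If $\alpha\ge0.56$, both factors have positive real part, so this is impossible. If $\alpha<0.56$, the first factor exceeds $A_{\rm n}+\alpha$ in modulus by Lemma 1. The second exceeds $A_{\rm d}+\beta$ in modulus, because $MN_{\rm d}g_{\rm out}\ge\alpha>b$. The product of these lower bounds is at least $\alpha\beta$, since $\det H\ge0$. This is again a contradiction.

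*Instability.* If $\lambda<0$, test (R) gives instability for large $\tau_S$. Now let $\lambda<-0.002$, and replace $H$ by $H-t$ with $0\le t\le0.1$. We show that no root crosses the imaginary axis.

The value $s=0$ is not a root, because $\lambda>-0.431$ and $y_V(0)>1.63$. At a root $s=i\omega\ne0$, Eq. (7) makes $\bar y$ real. With $\eta$ defined for $\bar y$ as in Lemma 1, this means

$$
\tau_S\eta=\tau\left(1-\frac{b\sigma}{\sigma^2+\tau^2\omega^2}\right)\in[0.847\tau,\tau].
$$

It follows that $|\omega|<1.72$, $|e_1|<0.037$ and $|e_2|<0.019$. By (2), $|y_{\rm n}-y_{\rm d}|<0.0028$. Lemma 1 also gives $0<\bar y\le\eta\le1/1750$. Hence

$$
\|(H-t)v\|\le\bar y+\tfrac12|y_{\rm n}-y_{\rm d}|<0.002 .
$$

But $H-t$ has no eigenvalue in $[-0.002,0.002]$. So the number of unstable roots does not depend on $t$. At $t=0.1$ it is positive by the argument of (R).

*Explicit bounds.* The condition $\lambda\ge0$ is equivalent to $\alpha\ge|A_{\rm n}|(1+\beta/A_{\rm d})$, which follows from $\alpha\ge0.44+2.2\beta$. If $\alpha\le1.25\beta$, the two-cell network has share $\alpha/(\alpha+\beta)\le5/9$. Lemma 3 and Table I then give $\lambda<-0.006$. ∎

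Thus a single function of two variables governs all sizes. For example, the global-coupling thresholds 1.028 for $N=3$ and 0.514 for $N=6$, quoted in [1], are the same point $(\alpha,\beta)$. The theorem also shows that the majority condition of [4] is necessary but not sufficient: five defective cells among nine globally coupled cells never stabilize the equilibrium.

For the four-cell network with $g_{\rm in}=0.2$, the theorem gives stability for $g_{\rm out}\ge0.68$. The Hopf value 0.96 quoted for this case in [1] is not compatible with this bound.

## IV. Asymmetric multiplex network

Now let the subnetworks have arbitrary sizes, internal graphs and numbers of defective cells. Let $d$ be the largest number of normal neighbors of a defective cell inside its own subnetwork.

**Theorem 2.** *(a) If at least two subnetworks contain a defective cell, the silent state is stable whenever*

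$$
g_{\rm out}\ge0.6+7.4\,d\,g_{\rm in}.\tag{8}
$$

*(b) Suppose the network has only one defective cell, and its subnetwork is connected, undirected and has at least two cells. Then the silent state is unstable for all $g_{\rm in}$ and $g_{\rm out}$.*

*Proof.* (a) Every normal cell receives at least $g_{\rm out}$ from defective cells. Every defective cell receives at most $dg_{\rm in}$ from normal cells. Take $u_i=1$ on normal cells and $u_i=1-0.56/g_{\rm out}>0$ on defective cells.

On a normal cell, $(Lu)_i\ge0.56>-a_i$. On a defective cell, $a_i>0.076$ by (2), so

$$
(Lu)_i+a_iu_i\ge0.076-\frac{0.56(0.076+dg_{\rm in})}{g_{\rm out}}\ge0 .
$$

Test (D) applies.

(b) The subnetwork of the defective cell is a closed group. If it has at least three cells, its share is at most $1/3<p_*$, and the Corollary applies. If it has two cells, Theorem 1 applies with $\alpha=\beta$. ∎

Two defective cells therefore stabilize the silent state of any number of subnetworks, all but two of which may be free of defects. Condition (8) does not involve the size of the network.

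Its linear growth in $d$ cannot be improved. For two complete subnetworks, each with one defective and $d$ normal cells, Theorem 1 gives instability when $g_{\rm out}\le(1.25d-1)g_{\rm in}$.

## V. Arbitrary network

### A. Fixed graph with strong coupling

The first half of the next theorem is an instance of the blended-dynamics principle [7,8]. We include a proof because we need uniformity in $\tau_S$.

**Theorem 3.** *Consider normal and defective cells with conductances $gw_{ij}$.*

*(a) If every closed group has share $p>p_0$, there is $g_0$ such that the silent state is stable for all $g\ge g_0$ and all $\tau_S\ge35$.*

*(b) Otherwise, for every $g>0$, it is unstable for all sufficiently large $\tau_S$.*

*Proof.* (a) The characteristic matrix is block triangular. The block of $L$ for the cells outside closed groups is a nonsingular M-matrix, so it maps some positive vector to a positive vector [12]. Test (D) handles this block for large $g$.

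In a closed group, $LV=O(1/g)$ and $\sum_i\pi_i[F(V_i)+k_iI(V_i)]=0$. Hence $V_i\to U_p$ as $g\to\infty$. Therefore $\sum_i\pi_iY_i-\bar Y_p\to0$, uniformly in $\operatorname{Re}s\ge0$ and in $\tau_S$.

Let $v$ be a unit null vector. Then $(gL+\tau s)v=O(1)$. On the subspace $\pi^Tv=0$, the inverse of $gL+\tau s$ is $O(1/g)$ uniformly in $\operatorname{Re}s\ge0$. So $v=(\pi^Tv)\mathbf 1+O(1/g)$. Multiplying the null-vector equation by $\pi^T$ gives $\bar Y_p(s)=o(1)$. This contradicts the bound $|\bar Y_p|>\bar A(p)>0$ from Lemma 1.

(b) A closed group with $p\le p_0$ contains a normal cell, for which $A_i<0$. If all $A_i$ in the group are equal, then $\mu(gL+\operatorname{diag}A_i)<0$. If they are not, the same holds by Lemma 3. Now apply (R). ∎

For example, put one defective cell at the end of a chain. Let each link conduct $7/3$ times more strongly away from that cell than toward it. Then $\pi$ decreases geometrically with ratio $3/7$, so $p>4/7>p_0$. Strong coupling stabilizes such a chain of any length.

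### B. The least share over all networks

The Corollary and Theorem 3 leave open the shares between $p_*$ and $p_0$. We now show that the Corollary is sharp.

**Theorem 4.** *Fix $\tau_S\ge35$. Among strongly connected networks of normal and defective cells with a stable silent state, the infimum of the share equals $p_*$. It is not attained. In particular, for the published parameters the infimum lies between 0.46 and 0.48.*

The proof builds a hub with many feedback chains. The chains return positive signals at real $s$, but their contributions cancel at complex $s$. There is an analogy with stabilization by a stable controller, whose only obstruction also lies on the positive real axis [11]. The additional difficulty here is that all conductances must be nonnegative.

*Proof.* By the Corollary, it suffices to approximate each $p\in(p_*,p_0)$ by shares of stable networks. Write $\|\cdot\|$ for the supremum over $\operatorname{Re}s\ge0$, and put

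$$
U=U_p,\qquad y=y_U,\qquad h=\frac1{1+y},\qquad \nu=1-\bar A(p)>1,\qquad w=\min_{s\ge0}y(s).
$$

By Lemma 1, $\|h\|<1$. The condition $p>p_*$ says that $\nu<1+w$. We can therefore choose $z_0$ with

$$
\frac1{1+w}<z_0<\frac1\nu .\tag{9}
$$

Take a second potential $\tilde U\ne U$ close to $U$, and set

$$
\psi=\frac{1+y}{1+y_{\tilde U}}=\frac1{1+h(\Delta b\,e_1+\Delta c\,e_2)} .
$$

Here $\Delta b=b(\tilde U)-b(U)$ and $\Delta c=c(\tilde U)-c(U)$ are nonzero and have the same sign. The rational functions $he_1$ and $he_2$ have poles only at poles of $h$. So, for $\tilde U$ close enough to $U$, the function $\psi$ is bounded on the compact subset $\{|h|\le1.1\}$ of the Riemann sphere.

**Step 1. A quadratic relation between $h$ and $\psi$.** With $\xi=\sigma+\tau s$,

$$
1+y=\xi+(1-\sigma-b)+b\sigma/\xi+c\,e_2 .
$$

On the circle $|\xi|=1/2$ its modulus is at most $0.5+0.073+0.266+0.003<0.9$. Hence $|h|>1.1$ there.

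The function $h$ has degree three. It has exactly one zero in the disc $|\xi|<1/2$, which lies in the left half-plane. So for $|z|\le1.1$, the equation $h(s)=z$ has one root in the disc and two roots $s_1(z),s_2(z)$ outside it. Define

$$
R(z,X)=[X-\psi(s_1(z))][X-\psi(s_2(z))].
$$

Its coefficients are bounded symmetric functions of the two roots. They are therefore analytic in $|z|<1.1$, and they are real for real $z$. By construction,

$$
R(h(s),\psi(s))=0\qquad(\operatorname{Re}s\ge0).\tag{10}
$$

Let $z\in[z_0,1]$. By (9), the roots satisfy $y(s)=1/z-1\in[0,w)$. No real $s$ outside the disc can do so:

- for $s\ge0$ we have $y\ge w$;
- for $-1/\tau_S<s<0$ we have $y>1$;
- for $s<-1/\tau_S$ outside the disc we have $y<0$.

Thus $s_1$ and $s_2$ are nonreal and conjugate. Both $e_1$ and $e_2$ have negative imaginary part in the upper half-plane, so $\psi(s_1)$ is nonreal. It follows that $R(z,X)>0$ for all real $X$ and all $z\in[z_0,1]$.

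**Step 2. A bounded sum with large positive coefficients.** We use Pólya's theorem [13]. If a real polynomial with positive leading coefficient is positive on $[0,\infty)$, then its product with a sufficiently high power of $1+X$ has only positive coefficients.

This property is open in $z$ and persists when the power increases. By compactness there are $J$ and $\theta>0$ such that

$$
T(z,X)=(1+X)^{J-2}R(z,X)=\sum_{j=0}^JT_j(z)X^j,\qquad T_j\ge2\theta\ \text{ on }[z_0,1].
$$

Write $T_j(z)=\sum_rt_{rj}z^r$. Analyticity gives $|t_{rj}|\le C\cdot1.05^{-r}$.

For a large integer $n$, define a slowly varying sequence $z_l$. It equals $z_0$ for $l\le n$, increases linearly to 1 for $n\le l\le2n$, and equals 1 afterwards. Put

$$
\omega_0=1,\qquad \omega_l=(z_1\cdots z_l)^{-1},\qquad \gamma_{lj}=\sum_{r=0}^lt_{rj}\,\omega_{l-r}.
$$

The ratio $\omega_{l-r}/\omega_l=z_lz_{l-1}\cdots z_{l-r+1}$ differs from $z_l^r$ by at most $r^2/n$. Hence

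$$
\left|\gamma_{lj}/\omega_l-T_j(z_l)\right|\le C'\left(n^{-1}+1.05^{-l}\right),
$$

where $C'$ does not depend on $l$ or $n$. Fix any sufficiently large $l_0>J$. For all large $n$ we then have $\gamma_{lj}\ge\theta\omega_l>0$ whenever $l\ge l_0$.

The sequence $\omega_l$ is eventually constant and $\|h\|<1$. So the following series converges absolutely and uniformly in $\operatorname{Re}s\ge0$, and it vanishes by (10):

$$
\sum_{l\ge0}\sum_{j=0}^J\gamma_{lj}h^l\psi^j=\Big(\sum_{l\ge0}\omega_lh^l\Big)T(h,\psi)=0 .
$$

Its terms with $l<l_0$ do not depend on $n\ge l_0$. The remaining terms therefore sum to a function independent of $n$. Truncating at a sufficiently large $l_1\ge n$, we obtain

$$
Q=\sum_{l=l_0}^{l_1}\sum_{j=0}^J\gamma_{lj}h^l\psi^j,\qquad \|Q\|\le C_0,\qquad \gamma_{n0}\ge\theta z_0^{-n}.\tag{11}
$$

All coefficients of $Q$ are positive, and $C_0$ does not depend on $n$.

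**Step 3. A stable network with fractional $k_i$.** A *stage* is a cell at potential $V$ with a single input, of conductance $g$, from a cell at potential $V'$. Choose its $k$ and $g$ from

$$
F(V)+kI(V)+g(V-V')=0,\qquad A(V)+kI'(V)+g=1 .
$$

For $V=V'=U$ this linear system is nonsingular and has the solution $(k,g)=(p,\nu)$. If $\tilde U$ is close enough to $U$, then for all $V,V'\in\{U,\tilde U\}$ its solution has $0<k<1$ and $1/2<g<2$. In the linearized problem a stage multiplies its input by $g/(1+y_V)$, that is, by $gh$ or $gh\psi$.

Take a hub with $k=p$ at potential $U$. For every term $(l,j)$ of $Q$, let the hub drive a chain of $l$ stages. The first $j$ stages are at $\tilde U$ and the others are at $U$. The chain multiplies the hub signal by $D_j\nu^lh^l\psi^j$, where $D_j>0$ depends only on $j$, and $D_0=1$.

Connect the last stage of the chain back to the hub with conductance

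$$
\epsilon_{lj}=\frac{2\gamma_{lj}}{ZD_j\nu^l},\qquad Z=\sum_{l,j}\frac{\gamma_{lj}}{D_j\nu^l}.
$$

These conductances sum to 2. The network is strongly connected. Every chain ends at potential $U$, so the assigned potentials form its equilibrium.

By (9) and (11), $Z\ge\theta(\nu z_0)^{-n}\to\infty$. Choose $n$ so that $Z\ge2C_0$. A null vector at $\operatorname{Re}s\ge0$ is determined by its hub component, and the hub equation requires

$$
\bar Y_p(s)+2-2Q(s)/Z=0 .
$$

The real part of the left side exceeds $-0.56+2-1>0$. The equilibrium is therefore stable.

An unnormalized left null vector of $L$ gives weight 1 to the hub. It gives weight $\epsilon_{lj}/g$ to a stage of chain $(l,j)$ with input conductance $g$. The total weight is at least $l_0$. Each chain has at most $J+1$ cells with $k\ne p$, and all such cells together weigh at most $4(J+1)$.

The share thus differs from $p$ by at most $4(J+1)/l_0$. This is arbitrarily small, because $J$ was fixed before $l_0$.

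**Step 4. Return to $k_i\in\{0,1\}$.** Replace each cell $i$ by a normal cell $i^0$ and a defective cell $i^1$, coupled as follows:

- $i^0$ receives $\Gamma k_i$ from $i^1$;
- $i^1$ receives $\Gamma(1-k_i)$ from $i^0$;
- both receive $w_{ij}(1-k_j)$ from $j^0$ and $w_{ij}k_j$ from $j^1$.

The new network is strongly connected. Its left null vector has components $\pi_i(1-k_i)$ and $\pi_ik_i$, so the share is unchanged.

Let $\Gamma\to\infty$. Subtracting the two equilibrium equations of a pair gives $V_{i^1}-V_{i^0}=O(1/\Gamma)$. Averaging them with weights $1-k_i$ and $k_i$ removes $\Gamma$. By uniqueness, the potentials converge to those of Step 3. Hence $(1-k_i)Y_{i^0}+k_iY_{i^1}-Y_i\to0$ uniformly in $\operatorname{Re}s\ge0$.

Suppose that unit null vectors with $\operatorname{Re}s\ge0$ exist along a sequence $\Gamma\to\infty$. Subtracting the equations of a pair gives $(\Gamma+\tau s)(v_{i^1}-v_{i^0})=O(1)$, so these differences tend to zero. The averaged equations then show that $s$ stays bounded. A subsequence converges to a nonzero null vector of the network of Step 3, with $\operatorname{Re}s\ge0$. This is impossible, so the new network is stable for large $\Gamma$. ∎

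## VI. Conclusions

The stabilization found numerically in [1] holds for multiplex networks of every size. It needs only two defective cells in total, and the sufficient coupling (8) depends only on the number of their normal neighbors. For symmetric networks, stability reduces to one two-cell criterion.

In general networks the relevant quantity is the share of the defective cells. Strong coupling stabilizes a given graph for all $\tau_S\ge35$ exactly when every closed group has a share above $p_0\approx0.57$. When the graph may be chosen freely, the exact infimum is $p_*$, which is about 0.47 for the published parameters. Defective cells can thus stabilize the silent state with less than half of the influence, but no network does so at or below $p_*$.

These results concern local stability and do not estimate basins of attraction. The networks of Theorem 4 are directed, large and finely tuned, and they are not proposed as models of tissue. For undirected networks at $\tau_S=35$, our results place the infimum of the defective fraction in $[p_*,p_0]$, and its exact value remains open.
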